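\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\CCC}{\mathbb C}
\newcommand{\PPP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\begin{document}
\title{The Size of Finite Orbits of Infinite Correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We bound the size of the finite orbits of an algebraic correspondence between
two projective lines in characteristic $0$. This solves a problem of Buchacher
\cite[Problem 1]{Buchacher}.

Let $K$ be an algebraically closed field of characteristic $0$, let
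$P\in K[X,Y]$ be an irreducible polynomial in which both variables occur, and
let $\mathcal C\subset\PPP^1\times\PPP^1$ be the closure of the curve $P=0$.
Join two points of $\mathcal C$ if they have the same first or the same second
coordinate. The classes of the equivalence relation generated in this way are
the \emph{orbits} of $P$. If $P$ divides the numerator of $f(X)-g(Y)$ for some
nonconstant rational functions $f$ and $g$, then all orbits are finite.
Otherwise $P$ is called an \emph{infinite correspondence}.

An infinite correspondence has only finitely many finite orbits, see
\cite[Theorem 1.1]{BMT}, \cite[Theorem 2.2.1]{Bellaiche} and \cite{Buchacher}.
These results give no information on how large the orbits are, and the problem
is to determine a bound from $P$. Answers were known in special situations,
such as bidegree $(2,2)$, see \cite[Remark 5.1]{HS}. In the related case of
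\'etale correspondences of hyperbolic curves there are no finite orbits at all
\cite{Krishnamoorthy}.

For $P\in\Qbar[X,Y]$ let $h(P)$ be the absolute logarithmic height of the
projective point formed by the coefficients. Our main result is
\begin{Theorem}\label{T:main1}
  For each $d$ there is a constant $c(d)$ with the following property. If
  $P\in\Qbar[X,Y]$ is an infinite correspondence of degree at most $d$ in each
  variable, then the finite orbits of $P$ together contain at most
  $c(d)(1+h(P))^{80}$ points.
\end{Theorem}
For arbitrary $K$ let $\mathcal V$ be the smallest projective variety over
$\Qbar$ which contains the point formed by the coefficients of $P$. Let
$h^*(P)$ be the infimum of the numbers $t$ such that the algebraic points of
height at most $t$ are Zariski dense in $\mathcal V$. This is a finite number,
which equals $h(P)$ if $P$ has algebraic coefficients.
\begin{Theorem}\label{T:main2}
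  If $P\in K[X,Y]$ is an infinite correspondence of degree at most $d$ in each
  variable, then the finite orbits of $P$ together contain at most
  $c(d)(1+h^*(P))^{80}$ points.
\end{Theorem}
The number $c(d)$ can be computed from $d$ and one absolute constant. This
constant comes from a theorem of Tessera and Tointon \cite{TT}, whose proof
gives no numerical value for it. As it does not depend on the input, we obtain
\begin{Theorem}\label{T:alg}
  There exists an algorithm which lists all finite orbits of a given infinite
  correspondence over an explicitly given finitely generated field of
  characteristic $0$.
\end{Theorem}
The proof runs as follows. A large finite orbit contains many short closed
paths, and each of them defines a germ of an algebraic function. In a typical
complex embedding, a fixed proportion of these germs have to fix many nearby
points of the orbit. Schwarz's lemma, the product formula and B\'ezout's
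theorem then force many of the germs to be the identity. So the generic orbit
has polynomial growth, and this case is settled by Galois theory.

The generic orbit and the group acting on it were studied in \cite{Fried},
\cite{Krishnamoorthy} and \cite{BH}. Counting closed paths by intersecting
with the diagonal is an idea from \cite{HP} and \cite{Bellaiche}. Lemma
\ref{L:tame} is an elementary relative of the lemma on planar point sets in
\cite{BS}.
\begin{Remark}
  The hypothesis that $P$ be infinite is needed. For $\zeta\ne0,\pm1$ the conic
  \[
  P=X^2-(\zeta+1/\zeta)XY+Y^2+(\zeta-1/\zeta)^2
  \]
  is parametrized by $(z+1/z,\ \zeta z+1/(\zeta z))$. Its orbits come from the
  group generated by the involutions $z\mapsto1/z$ and $z\mapsto1/(\zeta^2z)$.
  If $\zeta$ runs through the roots of unity, then $h(P)$ stays bounded, while
  the orbits are finite and become arbitrarily large. For all other $\zeta$
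  the correspondence is infinite, and $\{(\infty,\infty)\}$ is the only finite
  orbit.
\end{Remark}

\section{Preparation}
Set $m=\deg_XP\le d$ and $n=\deg_YP\le d$. Let $x$ be a transcendental over
$K$, let $\Omega$ be an algebraic closure of $K(x)$, and fix $y\in\Omega$ with
$P(x,y)=0$. Then $P$ is infinite if and only if $K(x)\cap K(y)=K$. This implies
$m,n\ge2$, which we assume throughout. We do not assume that $P$ is infinite
unless we say so.

The letter $\ell$ denotes a positive even integer, and $Q=(mn)^{\ell/2}$. The
constants implied by $\ll$, by $O(\cdot)$ and by the phrase ``$\ell$ is large''
depend only on $d$.
\begin{Definition}
  A \emph{chain} of length $t$ is a sequence $(a_0,\dots,a_t)$ with
  $P(a_i,a_{i+1})=0$ for even $i$ and $P(a_{i+1},a_i)=0$ for odd $i$. It is
  \emph{closed} if $t$ is even and $a_t=a_0$. A \emph{generic chain} is a chain
  in $\Omega$ with $a_0=x$. There are $Q^2$ generic chains of length $2\ell$,
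  and we write $\rho_\ell Q^2$ for the number of closed ones among them.

  Let $\Gamma$ be the graph whose vertices are the last entries of the generic
  chains of even length. Distinct vertices $\xi,\xi'$ are adjacent if
  $P(\xi,Y)$ and $P(\xi',Y)$ have a common root. Let $G$ be the group generated
  by $\Aut(\Omega/K(x))$ and $\Aut(\Omega/K(y))$.
\end{Definition}
The graph $\Gamma$ is connected, of valency at most $d^2$. The two groups which
generate $G$ are transitive on the roots of $P(x,Y)$ and of $P(X,y)$,
respectively, so $G$ acts transitively on the vertices of $\Gamma$. If $\Gamma$
is finite, then the symmetric functions of its vertices lie in
$K(x)\cap K(y)$. Hence $\Gamma$ is infinite if $P$ is.

Let $p(\xi,\xi')$ be the number of common roots of $P(\xi,Y)$ and $P(\xi',Y)$,
divided by $mn$. These are the transition probabilities of a symmetric random
walk on $\Gamma$, and $\rho_\ell$ is the probability of being back at the start
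after $\ell$ steps.

We quote four results on graphs. For a set $W$ of vertices, $\partial W$ is the
set of vertices outside $W$ which have a neighbor in $W$.
\begin{Lemma}\label{L:graphs}
  Let $\Delta$ be an infinite connected vertex-transitive graph of valency at
  most $d^2$, and let $\beta(r)$ be the size of a ball of radius $r$. Let $W$
  be a finite nonempty set of vertices.
  \begin{itemize}
  \item[(a)] If $\beta$ grows polynomially, then there is an
    $\Aut(\Delta)$-invariant partition of the vertices into finite sets, such
    that the permutation group induced on the parts has finite point
    stabilizers.
  \item[(b)] For each $D$ there is a number $r_0$, depending only on $D$, such
    that $\beta$ grows polynomially if $\beta(r)\le r^D$ for some $r\ge r_0$.
  \item[(c)] If $\beta(r)\ge2\abs W$, then $\abs{\partial W}\gg\abs W/r$.
  \item[(d)] If $W$ is connected, $b=\abs{\partial W}$ and $\abs W>3b^3$, then
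    $\beta(r)\le2br$ for all $r\ge1$.
  \end{itemize}
\end{Lemma}
\begin{proof}
  Part (a) is Trofimov's theorem \cite{Trofimov}, and (b) is contained in
  \cite{TT}. Part (c) is the inequality of Coulhon and Saloff-Coste \cite{CSC};
  for vertex-transitive graphs see \cite{LMS}. In the situation of (d), the
  main theorem of DeVos and Mohar \cite{DM} gives integers $s,t\ge1$ with
  $st\le b/2$ and a partition of the vertices into sets $V_i$,
  $i\in\mathbb Z$, of size $s$, such that edges join $V_i$ and $V_j$ only if
  $\abs{i-j}\le t$. So $\beta(r)\le s(2tr+1)\le2br$.
\end{proof}
\begin{Lemma}\label{L:decay}
  If $\Gamma$ does not have polynomial growth, then $\rho_\ell\ll\ell^{-81}$.
\end{Lemma}
\begin{proof}
  Take $D=162$ in Lemma \ref{L:graphs}(b). Then $\beta(r)\ge(r/r_0)^D$ for all
  $r$, so (c) gives $\abs{\partial W}\gg\abs W^{1-1/D}$ for all finite $W$.
  Moreover $p(\xi,\xi')\ge d^{-2}$ if $\xi$ and $\xi'$ are equal or adjacent.
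  By a theorem of Varopoulos, this isoperimetric inequality implies
  $\rho_\ell\ll\ell^{-D/2}$. See \cite[Theorem 2]{MP} for a version with
  explicit constants.
\end{proof}
The number $r_0$ for $D=162$ is the absolute constant mentioned in the
introduction.
\begin{Definition}
  Let $R(Z)$ be the product of $Z$ and the two resultants $\Res_Y(P,P_XP_Y)$
  and $\Res_X(P,P_XP_Y)$, both written in the variable $Z$. This is a nonzero
  polynomial of degree $O(1)$. We call $a\in K$ \emph{regular} if $R(a)\ne0$. A
  chain in $K$ is regular if all its entries are. If $K=\CCC$, then
  $\delta(a)$ denotes the distance from $a$ to the set of roots of $R$.
\end{Definition}
If $a$ is regular, then $P(a,Y)$ has $n$ distinct roots, $P(X,a)$ has $m$
distinct roots, and $P_XP_Y\ne0$ at the corresponding points of the curve. So
each step of a regular chain defines an invertible power series which takes
$a_i$ to $a_{i+1}$. Their composite is the \emph{germ} of the chain.

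For a regular closed chain $\gamma$ which starts at $a$ and has germ
$\varphi\ne\mathrm{id}$, let $j(\gamma)$ be the order of $\varphi(z)-z$ at
$z=a$. Let $J(a)$ be the sum of $j(\gamma)$ over all such chains of length
$2\ell$.
\begin{Lemma}\label{L:bezout}
  Let $K=\Qbar$ and $H=1+h(P)$.
  \begin{itemize}
  \item[(a)] At most $\rho_\ell Q^2$ regular closed chains of length $2\ell$
    with a given start have the identity as their germ.
  \item[(b)] $\sum_aJ(a)\le2Q^2$.
  \item[(c)] $\sum_aJ(a)h(a)\ll\ell HQ^2$.
  \end{itemize}
\end{Lemma}
\begin{proof}
  Embed $\Omega$ over $K(x)$ into the field of Puiseux series in $x-a$. The
  germs of the initial segments of a regular chain starting at $a$ form a
  generic chain, and distinct chains give distinct generic chains. This proves
  (a).

  Let $P_i(Z,Y)$ be $P(Z,Y)$ for even $i$ and $P(Y,Z)$ for odd $i$. Set
  $F_0=Y-X$ and $F_{i+1}=\Res_Z(F_i(X,Z),P_i(Z,Y))$. By induction, $F_i(x,Y)$
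  equals $\prod(Y-x_i)$ up to a factor from $K(x)^\times$, where the product is
  over the generic chains $(x_0,\dots,x_i)$. Also $\deg_XF_i\le u_i$ and
  $\deg_YF_i\le du_i$, where $u_i=\prod_{s<i}\deg_ZP_s$. Note that
  $u_{2\ell}=Q^2$.

  Let $h_1$ be the variant of the height which uses the sum of the absolute
  values of the coefficients at the infinite places. The Sylvester determinant
  shows that
  \[
  h_1(F_{i+1})\le\deg_ZP_i\cdot h_1(F_i)+\deg_YF_i\cdot h_1(P).
  \]
  Thus $h_1(F_i)/u_i$ increases by $O(H)$ in each step, and
  $h(F_{2\ell})\ll\ell HQ^2$.

  Write $F_{2\ell}=(Y-X)^{\rho_\ell Q^2}F$ and $\Phi(Z)=F(Z,Z)$. Then
  $\Phi\ne0$ and $\deg\Phi\le2Q^2$. In $K[[x-a]][Y]$ the polynomial $F(x,Y)$ is
  divisible by the monic polynomial $\prod(Y-\varphi(x))$, where $\varphi$ runs
  through the germs of the chains which contribute to $J(a)$. So $\Phi$
  vanishes at $a$ to order at least $J(a)$, and (b) follows. Gelfond's
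  inequality \cite[Section 1.6]{BG} gives first $h(\Phi)\ll\ell HQ^2$, and then
  the same bound for the sum of the heights of the roots of $\Phi$. This is
  (c).
\end{proof}
For a number field $L$ we let $\abs\cdot_v$ extend the usual absolute values of
$\mathbb Q$, and set $n_v=[L_v:\mathbb Q_v]/[L:\mathbb Q]$. A sum over the
infinite places with weights $n_v$ is then an average over the embeddings
$L\to\CCC$.
\begin{Lemma}\label{L:local}
  Suppose that $P\in L[X,Y]$ has a coefficient equal to $1$, and set
  $H=1+h(P)$. For regular $a\in L$ set
  \[
  \lambda_v(a)=\log^+\abs a_v+\log^+\abs{1/R(a)}_v+\log\abs P_v+\epsilon_v,
  \]
  where $\abs P_v$ is the maximum norm, and $\epsilon_v$ is $1$ for infinite
  and $0$ for finite $v$.
  \begin{itemize}
  \item[(a)] $\sum_vn_v\lambda_v(a)\ll h(a)+H$.
  \item[(b)] Let $\varphi$ be the germ of a regular closed chain
    $(a_0,\dots,a_t)$ in $L$, and write $\varphi(a_0+z)-a_0-z=\sum c_iz^i$.
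    Then $\abs{c_i}_v\le e^{i\Lambda_v}$ for all $i$, with
    $0\le\Lambda_v\ll\sum_s\lambda_v(a_s)$.
  \item[(c)] If $v$ comes from an embedding $L\subset\CCC$, then
    $\abs{\log\delta(a)}\ll\lambda_v(a)$.
  \end{itemize}
\end{Lemma}
\begin{proof}
  Part (a) follows from $h(R(a))\ll h(a)+H$.

  (b) Consider a single step, say $P(a,b)=0$, and set
  $\lambda=\lambda_v(a)+\lambda_v(b)$. We have $R(X)=U_1P+U_2P_XP_Y$, where the
  $U_i$ are integer polynomials in $X$, $Y$ and the coefficients of $P$, taken
  from a finite list which depends only on $d$. Hence
  $\log^+\abs{1/P_Y(a,b)}_v\ll\lambda$. So $P(a+z,b+w)=0$ can be written as
  $w=\sum\alpha_{st}z^sw^t$, where $\alpha_{00}=\alpha_{01}=0$ and
  $\log^+\abs{\alpha_{st}}_v\ll\lambda$. Choose $E\ge1$ with
  $\log E\ll\lambda$, such that all $\abs{\alpha_{st}}_v$ are at most $E$ for
  finite $v$, and at most $E/(2d(d+1)^2)$ for infinite $v$. For
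  $\abs z_v<E^{-3}$ the right hand side is then a contraction of the disc
  $\abs w_v<E^{-2}$. Therefore the $i$th coefficient of the solution $w(z)$ has
  absolute value at most $E^{3i}$.

  Now suppose that the $i$th coefficients of two series without constant term
  are bounded by $E_1^i$ and $E_2^i$, where $E_1,E_2\ge1$. Those of the
  composite are bounded by $(E_1E_2)^i$ for finite $v$. For infinite $v$ they
  are bounded by $(2E_1E_2)^i$, as one sees by composing the majorants
  $E_kz/(1-E_kz)$. Induction gives (b).

  (c) We have $\delta(a)\le\abs a$ because $R(0)=0$. If $\delta(a)\le1$, then
  $\abs{R(a)}\le\delta(a)\max_{\abs{z-a}\le1}\abs{R'(z)}$.
\end{proof}
From now on $O$ is a finite nonempty union of finite orbits. Let $A$ and $B$ be
the sets of those first and second coordinates of points of $O$ which are not
$\infty$, and set $N=\abs A$. Then
\[
\abs B\le\abs O\le d(N+1),\qquad N\le d(\abs B+1).
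\]
If $P(a,b)=0$, then $a\in A$ is equivalent to $b\in B$. A \emph{chain in $O$}
is a chain which starts in $A$. We regard its entries as elements of the
disjoint union $A\sqcup B$, alternately in $A$ and in $B$.
\begin{Lemma}\label{L:walk}
  Suppose that $W\subseteq A\sqcup B$ contains all elements which are not
  regular. Then at least $Q(N-d(\ell+1)\abs W)$ chains in $O$ of length $\ell$
  avoid $W$.
\end{Lemma}
\begin{proof}
  Put mass $1$ on each point of $A$. In each step discard the mass on $W$, and
  distribute the mass of every other point equally among its successors. A
  point of $B$ receives mass from at most $m$ points, each of which has $n$
  successors, and vice versa. So a point of $A$ never carries more than $1$,
  and a point of $B$ never more than $m/n\le d$. The mass discarded at the
  times $0,\dots,\ell$ is thus at most $d(\ell+1)\abs W$. Each chain which
  avoids $W$ accounts for $1/Q$ of the rest.
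\end{proof}
In the next definition and the following three lemmas we assume that $K=\CCC$,
that $\ell$ is large, and that $\ell^{80}\le N<(2\ell)^{80}$. The closed disc
with center $a$ and radius $r$ is denoted by $D(a,r)$.
\begin{Definition}
  Let $S$ be $A$ or $B$, and $a\in S$. Let $r(a)$ be the least $r$ with
  $\abs{S\cap D(a,r)}\ge\ell^6$, and set $\nu(a)=\abs{S\cap D(a,4r(a))}$. We
  call $a$ \emph{tame} if
  \[
  \delta(a)\ge\ell^2\nu(a)^2r(a).
  \]
  A regular closed chain with start $a$ and germ $\varphi$ is \emph{pinned} if
  there is $r>0$ such that $\varphi$ extends holomorphically to $D(a,2r)$,
  satisfies $\abs{\varphi(z)-z}\le r$ there, and has at least $\ell^6$ distinct
  fixed points in $D(a,r)$.
\end{Definition}
\begin{Lemma}\label{L:tame}
  Among the $a\in A\sqcup B$ with $\abs{\log\delta(a)}\le\ell^7$, all but
  $O(N/\ell^2)$ are tame.
\end{Lemma}
\begin{proof}
  Let $S$ be $A$ or $B$. A set of diameter less than $s$ contains fewer than
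  $\ell^6$ points $a\in S$ with $r(a)\ge s$. So a disc of radius $t\ge s$
  contains $O(\ell^6t^2/s^2)$ such points.

  First we count the points with $r(a)\ge\delta(a)/\ell^{32}$. There are
  $O(\ell^7)$ dyadic ranges for $\delta(a)$, and $O(1)$ choices for the nearest
  root of $R$. Each combination gives $O(\ell^{70})$ points. The total is
  $O(\ell^{77})$, which is $O(N/\ell^2)$.

  Any other point which is not tame satisfies $\nu(a)>\ell^{15}$ and
  $\delta(a)/(\ell\abs S)^2<r(a)<\delta(a)$. So $r(a)$ lies in one of
  $O(\ell^7)$ dyadic ranges $[s,2s)$. Fix a range and count the pairs $(a,b)$
  with such an $a$, with $b\in S$ and with $\abs{a-b}\le8s$. Each $a$ occurs
  more than $\ell^{15}$ times, and each $b$ occurs $O(\ell^6)$ times. Hence the
  range contributes $O(N/\ell^9)$ points $a$.
\end{proof}
\begin{Lemma}\label{L:distortion}
  Let $(a_0,\dots,a_t)$ be a chain in $O$ with tame entries and $t\le2\ell$.
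  Set $D=D(a_0,3r(a_0))$ and $u=\abs{A\cap D}$. Then the germ $g$ of the chain
  extends holomorphically to $D$, and
  \[
  \abs{g'(z)/g'(a_0)-1}\ll\frac1{\ell u^2}\qquad\text{for }z\in D.
  \]
  A point $z\in D$ lies in $A$ if and only if $g(z)$ lies in $A$ (for even $t$)
  or in $B$ (for odd $t$).
\end{Lemma}
\begin{proof}
  Let $f$ be the germ of a single step starting at a regular point $a$, say
  $P(z,f(z))=0$. On $\abs{z-a}<\delta(a)$ it is holomorphic, and $f'$ has no
  zeros. If $f'(z)=c$, then $(z,f(z))$ is a common zero of $P$ and $P_X+cP_Y$.
  These polynomials are coprime, as $P$ is irreducible and not linear. So $f'$
  takes each value at most $4d^2$ times, and the image of $\log f'$ contains no
  disc of radius $\pi(4d^2+1)$. Bloch's theorem yields
  \begin{equation}\label{E:bloch}
    \abs{f''/f'}\ll1/\delta(a)\qquad\text{on }D(a,\delta(a)/2).
  \end{equation}

  Let $g_i$ be the germ of $(a_0,\dots,a_i)$, and $r=r(a_0)$. We show by
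  induction that $g_i$ extends to $D$, with
  $\abs{\log(g_i'/g_i'(a_0))}\le c_1i/(\ell u)^2$ for a constant $c_1$
  depending only on $d$. Assume this up to some $i<t$. Then
  $(g_0(z),\dots,g_i(z))$ is a chain for each $z\in D$, so the last assertion
  of the lemma holds for $g_i$. Set $\mu=\abs{g_i'(a_0)}$. As $\ell$ is large,
  $g_i$ multiplies distances in $D$ by factors between $0.98\mu$ and $1.02\mu$,
  and the image of the open disc of radius $r$ around $a_0$ contains the open
  disc of radius $0.98\mu r$ around $a_i$. Therefore $r(a_i)\ge0.98\mu r$. This
  gives $g_i(D)\subseteq D(a_i,4r(a_i))$, and hence $\nu(a_i)\ge u$.

  Since $a_i$ is tame, the next step $f$ is holomorphic on $D(a_i,4r(a_i))$. By
  \eqref{E:bloch} it satisfies
  $\abs{\log(f'/f'(a_i))}\ll r(a_i)/\delta(a_i)\le1/(\ell u)^2$ there. Taking
  for $c_1$ the constant implied here completes the induction.
\end{proof}
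Two chains of length $\ell$ with the same start and the same end can be
\emph{joined} to a closed chain of length $2\ell$, by running through the
second one backwards.
\begin{Lemma}\label{L:pinned}
  Let $\mathcal F$ be a set of at least $QN/2$ chains in $O$ of length $\ell$
  with tame entries. Then at least $Q^2/24$ pinned chains arise by joining two
  members of $\mathcal F$.
\end{Lemma}
\begin{proof}
  Call $(b,b')$ a Delaunay pair if $b$ and $b'$ are distinct points of $A$ on
  the boundary of a closed disc which contains no other point of $A$. The
  segments $bb'$ form a plane graph, so there are at most $6N$ such ordered
  pairs. For each $a\in A$ fix a nearest point $a'\in A\setminus\{a\}$.

  Take a member of $\mathcal F$ with start $a$, end $b$ and germ $g$. Let $u$
  be as in Lemma \ref{L:distortion}, and let $\eta\ll1/(\ell u^2)$ be the bound
  given there. Set $s=\abs{g'(a)(a'-a)}$ and $z=g(a')\in A$. Then
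  $\abs{z-b-g'(a)(a'-a)}\le\eta s$. The image of the open disc of radius
  $\abs{a'-a}$ around $a$ contains the open disc of radius $(1-\eta)s$ around
  $b$, so the latter meets $A$ only in $b$.

  Shrink the disc with diameter $bz$ by homotheties with center $b$, down to
  the smallest disc which still contains a second point of $A$. Its interior
  misses $A$. Let $b'$ be a point of $A$ next to $b$ on its boundary. Moving
  the circle slightly, while keeping $b$ and $b'$ on it, shows that $(b,b')$ is
  a Delaunay pair. As $b'$ lies in the disc with diameter $bz$, we have
  \[
  \abs{z-b'}^2\le\abs{z-b}^2-\abs{b'-b}^2\le4\eta s^2.
  \]
  Consequently
  \begin{equation}\label{E:label}
    \frac{b'-b}{a'-a}=g'(a)\bigl(1+O(\sqrt\eta)\bigr).
  \end{equation}
  Label the chain with $(a,b,b')$. There are at most $6N^2$ labels. By the
  Cauchy--Schwarz inequality, at least $(QN/2)^2/(6N^2)=Q^2/24$ ordered pairs
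  of members of $\mathcal F$ have equal labels.

  Join such a pair, and let $\varphi$ be the resulting germ. Set $r=r(a)$. From
  \eqref{E:label} we get $\varphi'(a)=1+O(1/(\sqrt\ell\,u))$. Lemma
  \ref{L:distortion}, applied to the closed chain, now shows that
  $\abs{\varphi'-1}\le1/(4u)$ on $D(a,3r)$. In particular $\varphi$ is
  injective there, and $\abs{\varphi(z)-z}\le r/u$.

  Let $z_0\in A\cap D(a,r)$ and $z_{i+1}=\varphi(z_i)$. The points
  $z_0,\dots,z_u$ lie in $A\cap D(a,3r)$, which has only $u$ elements. So
  $z_t=z_0$ for some $t$ with $1\le t\le u$. Suppose that $z_1\ne z_0$. For
  $i<t$ we have
  \[
  \Bigl\lvert\frac{z_{i+1}-z_i}{z_1-z_0}-1\Bigr\rvert
  \le\Bigl(1+\frac1{4u}\Bigr)^u-1<1.
  \]
  So these $t$ quotients have positive real parts, although their sum is $0$.
  Hence $\varphi$ fixes all points of $A\cap D(a,r)$, and the chain is pinned.
\end{proof}
We now combine the estimates at all places.
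\begin{Proposition}\label{P:return}
  Let $K=\Qbar$. Suppose that $\ell$ is large, that $\ell\ge1+h(P)$, and that
  $\ell^{80}\le N<(2\ell)^{80}$. Then $\rho_\ell\ge1/(100N)$.
\end{Proposition}
\begin{proof}
  Assume that $\rho_\ell<1/(100N)$. Call an element of $A\sqcup B$ \emph{small}
  if it is regular and has height at most $\ell^4$. We first show that all but
  $O(N/\ell^2)$ elements are small.

  By Lemma \ref{L:walk}, all but $O(\ell)$ points $a\in A$ are the start of at
  least $Q/2$ regular chains of length $\ell$. These chains have at most $N$
  different ends, so joining them gives at least $Q^2/(4N)$ closed chains.
  Lemma \ref{L:bezout}(a) yields $J(a)\ge Q^2/(5N)$. By Lemma
  \ref{L:bezout}(c) the heights of these points $a$ add up to $O(\ell^2N)$.
  Each regular $b\in B$ is a root of some $P(a,Y)$ with $a\in A$, and then
  $h(b)\ll h(a)+\ell$. So after omitting $O(\ell)$ elements, the heights in
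  $A\sqcup B$ add up to $O(\ell^2N)$. This proves our assertion.

  Scale $P$ so that one coefficient is $1$, and let $L$ be a number field which
  contains $A$, $B$ and the coefficients of $P$. By Lemma \ref{L:local}(a) and
  (c), the sum of $\abs{\log\delta(a)}$ over the small elements is
  $O(N\ell^4)$ on average over the embeddings $L\to\CCC$. Hence it is
  $O(N\ell^4)$ for at least half of the embeddings. For each of these, Lemma
  \ref{L:tame} shows that all but $O(N/\ell^2)$ elements are both small and
  tame. By Lemma \ref{L:walk}, at least $QN/2$ chains of length $\ell$ consist
  of such elements, so Lemma \ref{L:pinned} applies.

  For a closed chain $\gamma$ in $O$ of length $2\ell$ with small entries, let
  $\theta(\gamma)$ be the proportion of the embeddings in which $\gamma$ is
  pinned. We have shown that
  \begin{equation}\label{E:lower}
    \sum_\gamma\theta(\gamma)\ge Q^2/48.
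  \end{equation}

  Let $\gamma$ be such a chain, with start $a$ and germ
  $\varphi\ne\mathrm{id}$. Write
  $\psi(z)=\varphi(a+z)-a-z=c_jz^j+\dots$, where $j=j(\gamma)$ and
  $c_j\in L^\times$. The numbers $\Lambda_v$ from Lemma \ref{L:local} satisfy
  $\sum n_v\Lambda_v\ll\ell^5$. Consider an embedding in which $\gamma$ is
  pinned with radius $r$, and let $v$ be its place. Set
  $r_1=e^{-\Lambda_v}/2$. Then $\abs\psi\le1$ on $D(0,r_1)$, and
  $\abs\psi\le r$ on $D(0,2r)$. Apply Jensen's inequality on the larger of the
  two discs. As $\psi$ has at least $\ell^6-1$ nonzero roots in $D(0,r)$, in
  either case we obtain
  \[
  \abs{c_j}_v\le r_1^{-j}\,2^{1-\ell^6}.
  \]
  At the other places we use $\abs{c_j}_v\le e^{j\Lambda_v}$. The product
  formula gives
  \[
  \theta(\gamma)(\ell^6-1)\log2\le j\Bigl(\log2+\sum_vn_v\Lambda_v\Bigr),
  \]
  so $\theta(\gamma)\ll j(\gamma)/\ell$.

  By Lemma \ref{L:bezout}(b), the chains with $\varphi\ne\mathrm{id}$ therefore
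  contribute $O(Q^2/\ell)$ to the sum in \eqref{E:lower}. By Lemma
  \ref{L:bezout}(a), the others contribute at most $N\rho_\ell Q^2<Q^2/100$.
  This contradicts \eqref{E:lower} for large $\ell$.
\end{proof}
In the case of polynomial growth the height plays no role, and $K$ is again
arbitrary.
\begin{Proposition}\label{P:poly}
  If $P$ is infinite and $\Gamma$ has polynomial growth, then $N\ll1$.
\end{Proposition}
\begin{proof}
  Set $U=\Aut(\Omega/K(x))$. Let $G_0$ be the kernel of the action of $G$ on
  the parts from Lemma \ref{L:graphs}(a). The orbits of $G_0$ on $\Gamma$ have
  a common finite size $s$, and $U\cap G_0$ has finite index in $U$. Let $E$ be
  the field generated over $K$ by the elementary symmetric functions of all
  these orbits. Then $G$ acts on $E$, and $G_0$ acts trivially. So $E(x)/K(x)$
  is finite. Moreover $[E(x):E]\le s$, so $E$ is a function field of one
  variable. The image $\bar G$ of $G$ in $\Aut(E/K)$ is infinite, because its
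  fixed field lies in $K(x)\cap K(y)=K$.

  For a place $w$ of $\Omega/K$ let $\xi(w)\in\PPP^1(K)$ be the value of
  $\xi\in\Omega$ at $w$. Recall that $U$ permutes the places with a given value
  $x(w)$ transitively. Let $\Pi$ be the set of places of $E$ with finite
  $\bar G$-orbit. Call $a\in\PPP^1(K)$ \emph{special} if the places $w$ with
  $x(w)=a$ lie over $\Pi$.

  If $x(w)\in A$, then all values $(gx)(w)=x(g^{-1}w)$ with $g\in G$ are first
  coordinates of points of $O$. So the places $g^{-1}w$ have only finitely many
  restrictions to $E(x)$. Thus all elements of $A$ are special, and we may
  assume $\Pi\ne\emptyset$. As the infinite group $\bar G$ has a finite orbit,
  $E=K(z)$ is rational and $\abs\Pi\le2$. In particular
  \begin{equation}\label{E:s}
    N\le2s.
  \end{equation}

  We need a second bound for $N$. Choose $z$ such that $\Pi=\{0,\infty\}$ or
  $\Pi=\{\infty\}$, and set $\omega=dz/z$ or $\omega=dz$, respectively. For a
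  place $w$ with $x(w)=a$, let $e(a)$ be the valuation of a local parameter of
  $E$, divided by the valuation of a local parameter of $K(x)$. This positive
  rational number depends only on $a$. The group $U$ multiplies $\omega$ by
  finitely many roots of unity, so some tensor power $\omega^k$ is a
  $k$-fold differential of $K(x)$. Its order at $a$ is at most $-k$ if $a$ is
  special, and equals $k(e(a)-1)$ otherwise. The orders add up to $-2k$. Hence
  the set $T$ of nonspecial $a$ with $e(a)\ne1$ is finite, and
  \begin{equation}\label{E:T}
    N\le2+\sum_{a\in T}(e(a)-1).
  \end{equation}

  Next we show that the stabilizer in $\bar G$ of a place outside $\Pi$ has
  order at most $d^2$. If $\abs\Pi=2$, then $\bar G$ consists of maps
  $z\mapsto cz^{\pm1}$, and the order is at most $2$. If $\abs\Pi=1$, then
  $\bar G$ is a group of affine maps. It is generated by the images of $U$ and
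  of $\Aut(\Omega/K(y))$. Both contain the image of $\Aut(\Omega/K(x,y))$ with
  index at most $d$, so both are finite, hence cyclic. They intersect
  trivially, for otherwise they would have a common fixed point in $K$ and
  generate a finite group. So each has order at most $d$, and the linear parts
  of $\bar G$ form a group of order at most $d^2$. The stabilizer embeds into
  this group.

  Fix a place $w$ of $\Omega$ which does not lie over $\Pi$, and let $V(w)$ be
  the set of values of the vertices of $\Gamma$ at $w$. These values are not
  special. Suppose that the vertices $\xi=gx$ and $\xi'=g'x$ have the same
  value $a$. Then $g^{-1}w=\sigma g'^{-1}w$ for some $\sigma\in U$, so
  $g\sigma g'^{-1}$ fixes $w$ and maps $\xi'$ to $\xi$. The orbit of $\xi$
  under the decomposition group of $w$ over $E$ has as many elements as the
  ramification index of $w$ in $E(\xi)/E$. By Abhyankar's lemma, applied over
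  the field $E\cap K(\xi)$, which has finite index in both $E$ and $K(\xi)$,
  this index is the numerator of $e(a)$. Therefore
  \begin{equation}\label{E:fiber}
    \text{at most }d^2\cdot(\text{numerator of }e(a))
    \text{ vertices have the value }a.
  \end{equation}
  In particular $V(w)$ is infinite, so it contains a point with $e=1$.

  Let $\Sigma$ consist of $\infty$, the roots of $R$, and the roots of all
  $P(X,b)$ with $R(b)=0$. Then $\abs\Sigma\ll1$. Let $\xi,\xi'$ be adjacent
  vertices with values $a,a'$, and let $P(\xi,\eta)=P(\xi',\eta)=0$. The
  quotient $e(a')/e(a)$ has the form $i_1i_2/(i_3i_4)$, where the $i_k\le d$
  are the ramification indices of $w$ in $K(\xi,\eta)$ over $K(\xi)$ and
  $K(\eta)$, and in $K(\xi',\eta)$ over $K(\xi')$ and $K(\eta)$, in a suitable
  order. If $a\notin\Sigma$, then $a$ and $\eta(w)$ are regular, all four
  indices are $1$, and $e(a')=e(a)$.

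  The edges of $\Gamma$ make $V(w)$ a connected graph. Join $a\in V(w)$ to a
  point with $e=1$ by a path without repetitions. At most $\abs\Sigma$ steps
  change $e$, so the numerator of $e(a)$ is at most $d^{2\abs\Sigma}$. We also
  see that $V(w)$ meets $\Sigma$ if it meets $T$.

  Let $W$ be the set of vertices whose value at $w$ lies in $T$. It is finite
  by \eqref{E:fiber}. The vertices in $\partial W$ have values in $\Sigma$, so
  $\abs{\partial W}\le b$ for a number $b$ which depends only on $d$. Hence $W$
  has at most $d^2b$ connected components.

  Suppose that for some $w$ one of these components has more than $3b^3$
  elements. Then $\beta(r)\le2br$ for all $r\ge1$, by Lemma \ref{L:graphs}(d).
  Paths in the infinite connected graph $\Gamma/G_0$ lift to $\Gamma$, so a
  ball of radius $r$ meets more than $r$ orbits of $G_0$. If $t$ is the common
  diameter of these orbits in $\Gamma$, then $sr\le\beta(r+t)\le2b(r+t)$ for
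  all $r$. Thus $s\le2b$, and \eqref{E:s} gives $N\ll1$.

  Otherwise $\abs{T\cap V(w)}\le\abs W\ll1$ for every $w$. The sets $V(w)$
  cover $T$. Two of them are equal or disjoint, because $V(gw)=V(w)$ for
  $g\in G$, and places with a common value are conjugate under $G$. So at most
  $\abs\Sigma$ of them meet $T$. Hence $\abs T\ll1$, and \eqref{E:T} gives
  $N\ll1$.
\end{proof}

\section{Proof of the Theorems}
\subsection{Proof of Theorems \ref{T:main1} and \ref{T:main2}}
Theorem \ref{T:main1} is a special case of Theorem \ref{T:main2}. We first
check that $h^*(P)$ is finite. Choose a finite surjective linear projection
$\pi\colon\mathcal V\to\PPP^e$ over $\Qbar$. The coordinates of $\mathcal V$
are integral over those of $\PPP^e$, and the equations of integral dependence
give an explicit $c_0$ with $h(P')\le h(\pi(P'))+c_0$ on $\mathcal V(\Qbar)$.
The points whose coordinates are roots of unity are dense in $\PPP^e$, so
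$h^*(P)\le c_0$.

Let $O$ be any finite nonempty union of finite orbits. As
$\abs O\le d(N+1)$, it suffices to show that $N\ll(1+h^*(P))^{80}$. By
Proposition \ref{P:poly} we may assume that $\Gamma$ does not have polynomial
growth. We may also assume $N\ge2^{80}$, and choose an even $\ell$ with
$\ell^{80}\le N<(2\ell)^{80}$. There is nothing to prove unless $\ell$ is large
and $\ell\ge2+h^*(P)$.

Consider the following conditions on a polynomial $P'$:
\begin{itemize}
\item[(i)] $P'$ is irreducible of bidegree $(m,n)$.
\item[(ii)] Some finite union of finite orbits of $P'$ has exactly $N$ first
  coordinates different from $\infty$.
\item[(iii)] The number $\rho_\ell$ is the same for $P'$ as for $P$.
\end{itemize}
Recall that $\rho_\ell Q^2$ is the multiplicity of $Y-X$ in the iterated
resultant $F_{2\ell}$ from the proof of Lemma \ref{L:bezout}. So all three are
first order conditions on the coefficients, and they define a constructible
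set over $\Qbar$. This set contains $P$, hence it contains a dense open subset
of $\mathcal V$. Thus there is $P'\in\Qbar[X,Y]$ which satisfies (i)--(iii) and
has $h(P')\le h^*(P)+1$.

Proposition \ref{P:return} does not require the correspondence to be infinite,
so it applies to $P'$. Together with Lemma \ref{L:decay} for $P$ it gives
\[
\frac1{100(2\ell)^{80}}<\frac1{100N}\le\rho_\ell\ll\ell^{-81}.
\]
Therefore $\ell\ll1$, and so $N\ll1$.

\subsection{Proof of Theorem \ref{T:alg}}
All constants above can be computed from $d$ and the number $r_0$ used in Lemma
\ref{L:decay}. So $c(d)$ can be taken to be a computable function of $d$.
Given $P$, elimination yields $\mathcal V$ up to Galois conjugacy, a projection
$\pi$, and hence an upper bound $c_0$ for $h^*(P)$. Let $M$ be an integer with
$M\ge c(d)(1+c_0)^{80}$. By Theorem \ref{T:main2}, a point of $\mathcal C$ has
a finite orbit if and only if it belongs to a set of at most $M$ points which
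is a union of orbits. This is a first order condition with finitely many
solutions, which can be found by quantifier elimination. Comparing their
coordinates sorts them into orbits.
\begin{Remark}
  We made no attempt to lower the exponent $80$. The height enters only through
  Proposition \ref{P:return}, and we do not know whether there is a bound which
  depends on $d$ alone. No such bound holds uniformly in positive
  characteristic: for the modular polynomial of level $2$, reduced modulo an
  odd prime $p$, the roughly $p/12$ supersingular invariants are the first
  coordinates of a finite union of finite orbits.
\end{Remark}

\end{document}
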